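\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true, urlcolor=blue, citecolor=blue, linkcolor=blue]{hyperref}

\newcommand{\dd}{\mathbf{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\led}{\leq^{\mathbf{d}}}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\numberwithin{equation}{section}

\title{Yoneda Completeness from Sequences and Supremums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{distance, hemimetric, Cauchy net, directed set, Yoneda complete}
\subjclass[2020]{06A06, 54E50, 54E55}

\begin{document}

\begin{abstract}
We give a short proof of Bice's four criteria for Yoneda completeness of non-symmetric distances. Two of them turn out to be special cases of one stronger criterion, which also answers his question on removing separability.
\end{abstract}

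\maketitle

\section*{Motivation}

Metric completeness and directed completeness are both instances of Yoneda completeness, a notion going back to \cite{Wag} and \cite{BBR}. The main result of \cite{Bic}, Corollary 3 in the arXiv numbering used here, goes in the other direction. It lists four combinations of metric and directed completeness, each of which makes a distance space Yoneda complete. The first extends the formal ball theorem of \cite{KW}, and analogues for Smyth completeness appear in \cite{Bic2}.

The proof in \cite{Bic} has four separate constructions, each of which passes to a subnet and then corrects it recursively. Two of the recursions run over all finite subsets of the index set, so that the points chosen form a directed set. We get directedness more cheaply, by taking all points of a suitable kind at once. For the first two criteria this removes the recursion altogether. For the last two it reduces the problem to sequences, where one recursion handles both and separability is never needed.

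\section*{Outline}

Section \ref{P} fixes the definitions, which are those of \cite{Bic}. In Section \ref{C} we associate directed sets to a Cauchy net in three ways, and we show how to make a sequence increasing. The criteria are gathered in Corollary \ref{main}, and Corollary \ref{question} applies them to \cite[Question 1]{Bic}. No outside result is used in the proofs. Section \ref{R}, which the criteria do not depend on, recovers the approximation statements that \cite{Bic} proves along the way.

\section{Preliminaries}\label{P}

\subsection{Distances}
A \emph{distance} on a set $X$ is a function $X\times X\to[0,\infty]$ obeying the triangle inequality. It is a \emph{hemimetric} if it also vanishes on the diagonal. Throughout,
\[\textbf{$\dd$ and $\ee$ are distances on $X$, not necessarily hemimetrics.}\]
Put $\dd^{\mathrm{op}}(x,y)=\dd(y,x)$ and $\dd^\vee=\max(\dd,\dd^{\mathrm{op}})$. Write $x\led y$ when $\dd(x,y)=0$. This relation is transitive, and we apply it to sets elementwise. The open upper and lower balls are
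\[x^\bullet_r=\{y:\dd(x,y)<r\}\qquad\text{and}\qquad x_\bullet^r=\{y:\dd(y,x)<r\}.\]
The criteria involve the following functions, where $F$ is finite and $\inf\emptyset=\infty$.
\begin{align*}
\dd^\bullet(r)&=\sup_{x\in X}\ \inf\{\dd(x,y):y\led x^\bullet_r\},\\
\dd_{\mathbf F}(r)&=\sup_{x\in X}\ \sup_{F\subseteq x^r_\bullet}\ \inf\{\dd(y,x):F\led y\},\\
(\ee\circ\Phi^\dd)(x,y)&=\sup_{\eta>0}\ \inf\{\ee(x,z):\dd(z,y)<\eta\}.
\end{align*}
For $[0,\infty]$-valued functions on a common domain, $f\precapprox g$ means that for each $\epsilon>0$ there is $\delta>0$ such that $f<\epsilon$ wherever $g<\delta$. The identity on $[0,\infty]$ is denoted by $\mathbf I$, so $\dd^\bullet\precapprox\mathbf I$ says that $\dd^\bullet(r)\to0$ as $r\to0$.

\subsection{Nets}
Nets are indexed by nonempty sets $\Lambda$ with a transitive relation $\prec$ in which any two elements have a common successor. A net $(x_\lambda)$ is \emph{$\dd$-Cauchy} if for each $\epsilon>0$ there is $\alpha$ with $\dd(x_\lambda,x_\mu)<\epsilon$ whenever $\alpha\prec\lambda\prec\mu$. Limits are taken in the double hole topology. That is, $x$ is a \emph{limit} of $(x_\lambda)$ if, for all $c\in X$,
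\[\dd(c,x)\leq\liminf_\lambda\dd(c,x_\lambda)\qquad\text{and}\qquad\dd(x,c)\leq\liminf_\lambda\dd(x_\lambda,c).\]
For a $\dd$-Cauchy net this amounts to
\begin{equation}\label{lim}
\dd(x_\lambda,x)\to0\qquad\text{and}\qquad\dd(x,c)\leq\liminf_\lambda\dd(x_\lambda,c)\quad\text{for all }c\in X.
\end{equation}
Indeed, putting $c=x_\mu$ in the first inequality gives $\dd(x_\mu,x)\to0$, and the converse follows from $\dd(c,x)\leq\dd(c,x_\lambda)+\dd(x_\lambda,x)$.

\begin{dfn}
$X$ is \emph{$\dd$-complete}, or Yoneda complete, if all $\dd$-Cauchy nets have limits.
\end{dfn}

From $\ee$-completeness we only need that every $\ee$-Cauchy sequence $(z_n)$ has some $z$ with $\ee(z_n,z)\to0$, and likewise for $\dd^\vee$.

\subsection{Supremums}
We call $Y\subseteq X$ \emph{directed} if each finite $F\subseteq Y$ has some $y\in Y$ with $F\led y$. We call it \emph{$\dd$-directed} if each finite $F\subseteq Y$ merely satisfies $\inf_{y\in Y}\sup_{p\in F}\dd(p,y)=0$. A \emph{$\dd$-supremum} of $Y$ is a point $x$ such that
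\[Y\led x\qquad\text{and}\qquad\dd(x,c)=\sup_{y\in Y}\dd(y,c)\quad\text{for all }c\in X.\]

\begin{dfn}
$X$ is \emph{$\led$-$\dd$-complete} if all directed subsets have $\dd$-supremums, and \emph{$\dd$-$\dd$-complete} if all $\dd$-directed subsets do.
\end{dfn}

Directed sets are $\dd$-directed, so the second property implies the first. Finally, $X$ is \emph{$\ee$-separable} if some countable $Q\subseteq X$ has $\inf_{q\in Q}\ee(c,q)=0$ for all $c\in X$.

\section{Cauchy Nets}\label{C}

From here on,
\[\textbf{$(x_\lambda)_{\lambda\in\Lambda}$ denotes a $\dd$-Cauchy net in $X$.}\]
We measure the distance to and from this net by
\[\varphi(c)=\limsup_\lambda\dd(c,x_\lambda)\qquad\text{and}\qquad\psi(c)=\liminf_\lambda\dd(x_\lambda,c).\]
The function $\varphi$ is familiar as the ideal, or flat module, generated by the net (see \cite{Vic} and \cite[\S3]{WZ}). The Cauchy property gives $\varphi(x_\lambda)\to0$, and the triangle inequality gives
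\begin{align}
\varphi(y)&\leq\dd(y,z)+\varphi(z),\label{phi}\\
\dd(y,c)&\leq\varphi(y)+\psi(c).\label{psi}
\end{align}
Let us say that $Y\subseteq X$ \emph{approximates} $(x_\lambda)$ if
\[\inf_{y\in Y}\dd(x_\lambda,y)\to0\qquad\text{and}\qquad\dd(y,c)\leq\psi(c)\quad\text{for all }y\in Y,\ c\in X.\]
By \eqref{psi}, the second condition holds whenever $\varphi$ vanishes on $Y$.

\begin{prp}\label{squeeze}
If $Y$ approximates $(x_\lambda)$, any $\dd$-supremum $x$ of $Y$ is a limit of $(x_\lambda)$.
\end{prp}

\begin{proof}
We have $\dd(x_\lambda,x)\leq\inf_{y\in Y}\dd(x_\lambda,y)\to0$ and $\dd(x,c)=\sup_{y\in Y}\dd(y,c)\leq\psi(c)$, which is \eqref{lim}.
\end{proof}

The proof of \cite[Theorem 1]{Bic} selects lower bounds of small balls along a subnet. It is easier to keep them all.

\begin{thm}\label{upper}
If $\dd^\bullet\precapprox\mathbf I$ then $(x_\lambda)$ is approximated by a directed set on which $\varphi$ vanishes.
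\end{thm}

\begin{proof}
Let
\[Y=\{y\in X:\text{for some $\delta>0$, }y\led(x_\lambda)^\bullet_\delta\text{ for all large }\lambda\}.\]
Given such $y$ and $\delta$, fix a large $\lambda$ with $\varphi(x_\lambda)<\delta$. Then $(x_\lambda)^\bullet_\delta$ contains $x_\mu$ for all large $\mu$, so $\varphi(y)=0$.

Given $\epsilon>0$, take $\delta>0$ with $\dd^\bullet(2\delta)<\epsilon$. For any $\lambda$ with $\varphi(x_\lambda)<\delta$, take $y\led(x_\lambda)^\bullet_{2\delta}$ with $\dd(x_\lambda,y)<\epsilon$. This ball contains $(x_\mu)^\bullet_\delta$ for all large $\mu$, so $y\in Y$. Hence $\inf_{y\in Y}\dd(x_\lambda,y)\to0$.

For finite $F\subseteq Y$, a single $\delta>0$ has $F\led(x_\lambda)^\bullet_\delta$ for all large $\lambda$. We have just seen that these balls eventually meet $Y$, so $Y$ is directed.
\end{proof}

Next, as in \cite[Theorem 2]{Bic}, we obtain the limit from a $\dd^\vee$-Cauchy sequence of supremums. Our directed sets are simply the sublevel sets of $\varphi$. They are slices of the known directed set of formal balls $\{(y,r):\varphi(y)<r\}$, for which see \cite[\S3]{WZ}.

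\begin{thm}\label{lower}
If $X$ is $\led$-$\dd$-complete and $\dd_{\mathbf F}\leq\mathbf I$ then, for each $r\in(0,\infty)$, there is $y_r\in X$ such that $x_\lambda\led y_r$ for all large $\lambda$ and
\[\dd(y_r,c)\leq r+\psi(c)\quad\text{for all }c\in X.\]
If $X$ is also $\dd^\vee$-complete then $(x_\lambda)$ has a limit.
\end{thm}

\begin{proof}
Let $Y_r=\{y\in X:\varphi(y)<r\}$. Given finite $F\subseteq Y_r$, take $s\in(0,r)$ with $\varphi<s$ on $F$. For large $\lambda$ we have $F\subseteq(x_\lambda)^s_\bullet$ and $\dd_{\mathbf F}(s)+\varphi(x_\lambda)<r$. So there is $y$ with $F\led y$ and $\dd(y,x_\lambda)+\varphi(x_\lambda)<r$, and $y\in Y_r$ by \eqref{phi}. Thus $Y_r$ is directed. Its $\dd$-supremum $y_r$ is as required, because $x_\lambda\in Y_r$ for large $\lambda$ and \eqref{psi} holds.

In particular $\psi(y_t)=0$, so $\dd(y_r,y_t)\leq r$ for all $r$ and $t$. Thus $(y_{1/n})$ is $\dd^\vee$-Cauchy. If $\dd^\vee(y_{1/n},x)\to0$ then \eqref{lim} follows on letting $n\to\infty$ in
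\[\limsup_\lambda\dd(x_\lambda,x)\leq\dd(y_{1/n},x)\quad\text{and}\quad\dd(x,c)\leq\dd(x,y_{1/n})+\tfrac1n+\psi(c).\qedhere\]
\end{proof}

For the remaining criteria we reduce to sequences. Given positive reals $\delta_n\to0$, call a sequence $(z_n)_{n\geq0}$ \emph{$(\delta_n)$-fast} if $\dd(z_m,z_n)<\delta_m$ whenever $m<n$. Such sequences are $\dd$-Cauchy. In a metric space, one fast sequence drawn from a Cauchy net already determines its limit. In general we use all of them, much as one writes a directed set as a directed union of smaller ones in order theory (compare \cite{Mar}).

\begin{thm}\label{reduce}
Let $0<\delta_n\to0$. If every $(\delta_n)$-fast sequence has a limit then $(x_\lambda)$ is approximated by a directed set.
\end{thm}

\begin{proof}
Take $\alpha_n\in\Lambda$ with $\dd(x_\lambda,x_\mu)<\delta_n$ whenever $\alpha_n\prec\lambda\prec\mu$, and let
\[S=\{s\in\Lambda^{\mathbb N}:\alpha_n\prec s_n\prec s_{n+1}\text{ for all }n\}.\]
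As $\Lambda$ is directed, any finitely many sequences in $\Lambda$ lie termwise below some member of $S$. For $s\in S$, the sequence $(x_{s_n})$ is $(\delta_n)$-fast and so has a limit $y_s$. Let $Y=\{y_s:s\in S\}$.

If $s,t\in S$ and $s_n\prec t_n$ for all $n$ then, by \eqref{lim},
\[\dd(y_s,y_t)\leq\liminf_n\dd(x_{s_n},y_t)\leq\lim_n\big(\delta_n+\dd(x_{t_n},y_t)\big)=0.\]
So $Y$ is directed. If $\alpha_m\prec\lambda$, take $s\in S$ with $\lambda\prec s_n$ for all $n$. Then
\[\dd(x_\lambda,y_s)\leq\delta_m+\dd(x_{s_n},y_s)\to\delta_m\quad\text{as }n\to\infty,\]
so $\inf_{y\in Y}\dd(x_\lambda,y)\to0$. Lastly, every $s\in S$ has $\varphi(x_{s_n})\leq\delta_n$, so \eqref{lim} and \eqref{psi} give $\dd(y_s,c)\leq\liminf_n\dd(x_{s_n},c)\leq\psi(c)$.
\end{proof}

It remains to treat sequences. We repeatedly move each term towards the points below its successor. This idea comes from the separable case of \cite[Theorem 3]{Bic}, a paper inspired in turn by \cite{AP} and \cite{Bro}. Here one sequence of tolerances suffices, and the intermediate points need only lie approximately below their successors.

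\begin{thm}\label{straighten}
Suppose $X$ is $\ee$-complete and $\ee\circ\Phi^\dd\precapprox\dd\precapprox\ee=\ee^{\mathrm{op}}$. Then there are positive $\delta_n\to0$ such that, for every $(\delta_n)$-fast $(z_n)$, there are $y_0\led y_1\led\cdots$ with $\dd^\vee(z_n,y_n)\to0$.
\end{thm}

\begin{proof}
Let $\epsilon_0=1$. Given $\epsilon_k$, take $\theta\in(0,\epsilon_k]$ such that $\ee<\theta$ implies $\dd<\epsilon_k$. Then take $\epsilon_{k+1}\in(0,\epsilon_k/2]$ such that $\dd<2\epsilon_{k+1}$ implies $\ee\circ\Phi^\dd<\theta$. By the definition of $\ee\circ\Phi^\dd$, whenever $\dd(x,y)<2\epsilon_{k+1}$ there is $z$ with
\begin{equation}\label{move}
\ee(x,z)<\epsilon_k,\qquad\dd(x,z)<\epsilon_k\qquad\text{and}\qquad\dd(z,y)<\epsilon_{k+2}.
\end{equation}

Put $\delta_n=2\epsilon_{2n+1}$ and let $(z_n)$ be $(\delta_n)$-fast. Starting from $z^0_n=z_n$, we define sequences $(z^m_n)_n$ with
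\begin{equation}\label{row}
\dd(z^m_n,z^m_{n+1})<2\epsilon_{2n+m+1}.
\end{equation}
Namely, let $z^{m+1}_n$ be the point given by \eqref{move} for $x=z^m_n$, $y=z^m_{n+1}$ and $k=2n+m$. This preserves \eqref{row}, since
\[\dd(z^{m+1}_n,z^{m+1}_{n+1})\leq\dd(z^{m+1}_n,z^m_{n+1})+\dd(z^m_{n+1},z^{m+1}_{n+1})<2\epsilon_{2n+m+2}.\]
As $\ee(z^m_n,z^{m+1}_n)<\epsilon_{2n+m}$, there is $y_n$ with $\lim_m\ee(z^m_n,y_n)=0$, and $\ee(z_n,y_n)\leq2\epsilon_{2n}$. Since $\ee$ is symmetric, $\dd^\vee\precapprox\ee$. Hence $\dd^\vee(z_n,y_n)\to0$ and, by \eqref{row},
\[\dd(y_n,y_{n+1})\leq\lim_m\big(\dd(y_n,z^m_n)+2\epsilon_{2n+m+1}+\dd(z^m_{n+1},y_{n+1})\big)=0.\qedhere\]
\end{proof}

Items (1)--(4) below make up \cite[Corollary 3]{Bic}, while (5) strengthens the last two.

\begin{cor}\label{main}
Each of the following implies that $X$ is $\dd$-complete.
\begin{enumerate}
\item $X$ is $\led$-$\dd$-complete and $\dd^\bullet\precapprox\mathbf I$.
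\item $X$ is $\led$-$\dd$-complete and $\dd^\vee$-complete, and $\dd_{\mathbf F}\leq\mathbf I$.
\item $X$ is $\dd$-$\dd$-complete and $\ee$-complete, and $\ee\circ\Phi^\dd\precapprox\dd\precapprox\ee=\ee^{\mathrm{op}}$.
\item $X$ is $\led$-$\dd$-complete, $\ee$-complete and $\ee$-separable, and $\ee\circ\Phi^\dd\precapprox\dd\precapprox\ee=\ee^{\mathrm{op}}$.
\item $X$ is $\led$-$\dd$-complete and $\ee$-complete, and $\ee\circ\Phi^\dd\precapprox\dd\precapprox\ee=\ee^{\mathrm{op}}$.
\end{enumerate}
\end{cor}

\begin{proof}
Case (1) follows from Theorem \ref{upper} and Proposition \ref{squeeze}, and case (2) from Theorem \ref{lower}. Both (3) and (4) imply (5), so assume (5) and take $(\delta_n)$ from Theorem \ref{straighten}. For $(\delta_n)$-fast $(z_n)$, the resulting set $\{y_n:n\geq0\}$ is directed. It approximates $(z_n)$, because $\dd^\vee(z_n,y_n)\to0$ and $\dd(y_m,c)\leq\dd(y_n,z_n)+\dd(z_n,c)$ for $m<n$. So $(z_n)$ has a limit by Proposition \ref{squeeze}. Theorem \ref{reduce} and Proposition \ref{squeeze} now give every $\dd$-Cauchy net a limit.
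\end{proof}

As an application we answer \cite[Question 1]{Bic}, which is settled there only under separability or $\dd$-$\dd$-completeness. We take $\dd$ to be a hemimetric. This is tacit in the question, whose hypothesis is treated in \cite{Bic} as implying $\dd\precapprox\ee$.

\begin{cor}\label{question}
Let $\dd$ be a hemimetric with $\dd(x,y)=\inf_{z\led y}\ee(x,z)$ for a complete metric $\ee$. If $X$ is $\led$-$\dd$-complete then it is $\dd$-complete.
\end{cor}

\begin{proof}
Taking $z=y$ shows $\dd\leq\ee$. Also $\ee\circ\Phi^\dd\leq\dd$, as $z\led y$ implies $\dd(z,y)<\eta$ for every $\eta>0$. So Corollary \ref{main} (5) applies.
\end{proof}

\section{Remarks}\label{R}

Theorems 1--3 of \cite{Bic} describe the approximating sets in more detail than the criteria require. Little is needed to recover these descriptions. Suppose $Y$ approximates $(x_\lambda)$ and $\varphi$ vanishes on $Y$. By the triangle inequality and \eqref{phi},
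\begin{align*}
\limsup_\lambda\dd(x_\lambda,c)&\leq\sup_{y\in Y}\dd(y,c)\leq\liminf_\lambda\dd(x_\lambda,c),\\
\limsup_\lambda\dd(c,x_\lambda)&\leq\inf_{y\in Y}\dd(c,y)\leq\liminf_\lambda\dd(c,x_\lambda),
\end{align*}
so equality holds throughout. Also $Y$ is $\dd$-directed since, for finite $F\subseteq Y$, both $\sup_{p\in F}\dd(p,x_\lambda)$ and $\inf_{y\in Y}\dd(x_\lambda,y)$ tend to $0$. In particular, Theorem \ref{upper} contains \cite[Theorem 1]{Bic}.

In Theorem \ref{lower} we have $\psi(c)\leq\dd(y_r,c)\leq r+\psi(c)$ and, by \eqref{psi}, $\dd(x_\lambda,y_r)\leq\varphi(x_\lambda)$. So $(y_{1/n})$ is a sequence of the kind asserted in \cite[Theorem 2]{Bic}. The proof only needs arbitrarily small $r>0$ such that $\dd_{\mathbf F}(s)<r$ for all $s<r$, which is the weaker hypothesis also allowed there.

Now assume the hypotheses of Theorem \ref{straighten}. For each $s$ in the set $S$ from the proof of Theorem \ref{reduce}, apply Theorem \ref{straighten} to $(x_{s_n})$ to get a directed set $Y^s=\{y^s_n:n\geq0\}$. Then $\varphi$ vanishes on $Y^s$, as $\varphi(y^s_m)\leq\dd(y^s_n,x_{s_n})+\delta_n$ for $m<n$. Given countably many points $q_k$, we can choose $s$ with $\dd(q_k,x_{s_n})\leq\varphi(q_k)+2^{-n}$ for $k\leq n$, and then
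\[\inf_{y\in Y^s}\dd(q,y)\leq\varphi(q)\]
whenever $q$ is one of the $q_k$. Taking $q=x_\lambda$ for each $\lambda$ in turn shows that $\bigcup_sY^s$ approximates $(x_\lambda)$. If the $q_k$ are $\ee$-dense then the inequality extends to all $q\in X$, by \eqref{phi} and $\dd^\vee\precapprox\ee$, so a single $Y^s$ will do. These are the $\dd$-directed and directed sets of \cite[Theorem 3]{Bic}. The other assertion of that theorem, $\ee\circ\Phi^\dd=\ee\circ{\led}$, is a step in the original proof that ours does not need.

Finally, Theorem \ref{reduce} gives a characterization with no side conditions, which we have not found in the literature.

\begin{cor}
$X$ is $\dd$-complete if and only if it is $\led$-$\dd$-complete and every $\dd$-Cauchy sequence has a limit.
\end{cor}

\begin{proof}
Sufficiency follows from Theorem \ref{reduce} and Proposition \ref{squeeze}. Conversely, a directed set $Y$, indexed by itself under $\led$, is a $\dd$-Cauchy net. By \eqref{lim}, any limit $x$ satisfies $Y\led x$ and $\dd(x,c)\leq\sup_{y\in Y}\dd(y,c)$. The reverse inequality follows from $Y\led x$, so $x$ is a $\dd$-supremum of $Y$.
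\end{proof}

\end{document}
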